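# Zitterbewegung and wiggle number of a ballistic polariton ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton condensate injected into a ring wiggles from side to side while its polarization precesses. Simulations have shown that spin-orbit coupling changes the number of wiggles, but the zitterbewegung has not been separated from ordinary oscillation in the trap. We solve the linear model for a ring many wavelengths in circumference, with proven orders of error, and obtain the wiggle and precession numbers in closed form. The coupling raises the wiggle number for one polarization and lowers it for the other. The zitterbewegung is a separate oscillation, tied to the circular polarization by a relation that does not contain the coupling constant. We also derive a sharp bound on how fast the coupling can change an orbit, and estimate that existing samples can reach the resonance at which it is attained.

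---

The TE-TM splitting of a microcavity acts on polaritons as a spin-orbit interaction (SOI). In a planar cavity it gives a beam of wave number $k$ a zitterbewegung of amplitude up to $1/k$, which has been predicted [1] and observed [2]. Polygonal paths have been predicted in a harmonic trap [3]. Yao *et al.* [4] imaged a wiggling, precessing condensate in an etched ring, and one of their simulations gave seven full wiggles with SOI and six without. Lovett *et al.* [2] later stressed that oscillations in a trap are hard to attribute to zitterbewegung, because transverse modes also beat without SOI. One-dimensional ring Hamiltonians [5,6] describe the precession but average over the radial motion, so they cannot settle this. The closest analytic work that keeps the transverse motion is that of Schliemann, Loss and Westervelt [7] on electrons in a straight Rashba wire. Using two subbands and numerics, they found resonant zitterbewegung when the precession and trap frequencies coincide.

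Here we treat the radial motion and the spin of the ring together, for a general smooth channel and for polygonal orbits along a hard wall. To our knowledge the spectrum (6), the wiggle laws (7) and (8), the separation law (9) and the bound (11) are new for this system. The work is analytic, and the numbers quoted are evaluations of the formulas.

**Methods.** We use the linear conservative Hamiltonian of Ref. [4],

$$H=\frac{\hbar^2}{2m}\Big\{\hat k^2+\epsilon\big[(\hat k_x^2-\hat k_y^2)\sigma_x+2\hat k_x\hat k_y\sigma_y\big]\Big\}+V(r),\tag{1}$$

where $\epsilon=m\Delta/\hbar$ and $\Delta$ is the TE-TM constant. We take $\epsilon>0$, since conjugation by $\sigma_z$ reverses its sign.

At the condensate energy $E$, the circular orbit lies at the maximum $r=R$ of $r^2[E-V(r)]$. Define $k$ by $\hbar^2k^2/2m=E-V(R)$, and put $\ell=kR$ and $u=\ln(r/R)$. The channel enters through

$$w(u)=\frac{r^2[E-V(r)]}{R^2[E-V(R)]}=1-N^2u^2-2c_3u^3-2c_4u^4+\dots\tag{2}$$

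Here $N^2=3+RV''(R)/V'(R)$, and $N$ is the number of small classical wiggles per turn. We also define

$$\nu=\epsilon\ell,\qquad M=\sqrt{4+\nu^2},\qquad g=\nu\sqrt{\frac{N}{2\ell}},\qquad x_0=\frac{R}{\sqrt{2N\ell}}.\tag{3}$$

To leading order, $M$ is the number of precessions per turn and $x_0$ is the rms width of the lowest radial mode.

Away from the pump, a counterclockwise beam is a sum of guided modes,

$$\Psi_\pm=\sum_\mu b_\mu\,e^{i(j_\mu\mp1)\varphi}F_{\mu\pm}(u),\qquad j_\mu=\ell-\lambda_\mu .\tag{4}$$

The pump interrupts the ring, so $j_\mu$ need not be an integer. The pump sets $E$ and the amplitudes $b_\mu$, and each difference $\lambda_\mu-\lambda_{\mu'}$ is a number of oscillations per turn. The clockwise beam follows by reflection.

Brackets denote normalized averages over $u$ at fixed $\varphi$, with the factors $e^{\mp i\varphi}$ removed. The trajectory is $\bar x=\langle x\rangle$, where $x=Ru\simeq r-R$. The Stokes components are $S_i=\langle\sigma_i\rangle$, so $S_x=1$ is radial polarization and $S_z$ is the degree of circular polarization.

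We assume that $w$ is smooth between two hard walls and has a unique, nondegenerate, interior maximum. Error estimates refer to $\ell\to\infty$ with $w$ fixed, for a fixed finite number of low modes. They are uniform for $\nu$ in any compact subset of $(0,\infty)$ on which $M\ne2N,3N,\dots$ The main resonance $M=N$ is included.

**Approach and results.** Label the radial states by $n=0,1,\dots$ and write $\tilde n=n+\frac12$. Label the two polarizations along the precession axis by $s=+1$ ($\uparrow$) and $s=-1$ ($\downarrow$). Their Stokes vectors are $-s(\nu,0,2)/M$. Define

$$\begin{aligned}
\Lambda_{ns}&=N\tilde n+\frac{sM}{2}+\frac{B\tilde n^2-sD\tilde n+C}{\ell},\\
B&=\frac{N^2}{2}+\frac{3c_4}{2N^2}-\frac{15c_3^2}{4N^4},\qquad D=\nu^2N\Big[\frac1M-\frac1{2(N+M)}\Big],\\
C&=\frac{3c_4}{8N^2}-\frac{7c_3^2}{16N^4}-\frac{3\nu^2}{8}-\frac{\nu^2N}{4(N+M)}.
\end{aligned}\tag{5}$$

With an error $O(\ell^{-3/2})$, the low modes consist of the singlet $\lambda=\Lambda_{0\downarrow}$ and the doublets

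$$\lambda=\frac{\Lambda_{n\uparrow}+\Lambda_{n+1,\downarrow}}{2}\pm\Omega_n,\qquad 
\Omega_n=\sqrt{\tfrac14(\Lambda_{n+1,\downarrow}-\Lambda_{n\uparrow})^2+(n+1)g^2}.\tag{6}$$

There are no other low modes. Proofs of this and the following statements are in the Supplemental Information.

*Number of wiggles.* Suppose that $M$ stays away from $N$. The wiggles are then beats between the modes $(n,s)$ and $(n+1,s)$, and the precession is the beat between $(n,\uparrow)$ and $(n,\downarrow)$. Up to $O(\ell^{-3/2})$, their numbers per turn are

$$N_{ns}=N+\frac{2B(n+1)}{\ell}-s\delta,\qquad M_n=M-(2n+1)\delta,\qquad
\boxed{\delta=\frac{\epsilon\nu N^3}{M(N^2-M^2)}}\tag{7}$$

The first two terms of $N_{ns}$ are the result without SOI, so $-s\delta$ is the change caused by the coupling. It is independent of the anharmonicity. For $M<N$ the predominantly radial polarization gains wiggles and the orthogonal one loses them. The signs reverse for $M>N$.

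A flat channel with a hard outer wall, now taken at radius $R$, can be solved for wiggles of finite amplitude. Consider a polygonal orbit that meets the wall at grazing angle $\beta$ and misses the inner wall, which we omit. Its wiggle number is $\pi/\beta$ to leading order. Its leading precession number and its SOI shifts are

$$M(\beta)=\frac1\beta\arccos\big[\cos2\beta\,\cos(\nu\sin\beta)\big],\qquad
\Delta N=\pm\frac{\pi}{2\ell\beta\sin\beta}\frac{dM}{d\beta}+O(\ell^{-2}).\tag{8}$$

*Separating the zitterbewegung.* In a smooth channel, on or off resonance, every beam (4) obeys

$$\boxed{\bar x''+N^2\bar x+\frac{3c_3}{R}\langle x^2\rangle=-\frac{S_z''}{k}}\tag{9}$$

up to $O(R\ell^{-3/2})$, where primes denote $d/d\varphi$. Interference of radial modes without SOI makes the left side vanish, whatever the mode amplitudes. The right side is therefore the spin-orbit contribution. It contains neither $\Delta$ nor any property of the pump, and $\bar x$, $\langle x^2\rangle$ and $S_z$ can all be read from polarization-resolved images.

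Off resonance, let $x_Z$ and $\tilde S_z$ be the parts of $\bar x$ and $S_z$ that oscillate at the precession frequencies $M_n$. Then

$$x_Z=\frac{M^2}{N^2-M^2}\,\frac{\tilde S_z}{k}+O(R\ell^{-3/2}).\tag{10}$$

This is the zitterbewegung of the trapped beam. Formally setting $N=0$ recovers the planar amplitude [1]. For $N>M$ the trap reverses its sign relative to the circular polarization, which gives a direct experimental signature. The SOI thus has two distinct effects: it shifts the trap oscillation by Eq. (7), and it adds the oscillation (10).

*Largest possible effect.* For every beam (4), the trajectory can be written as $\bar x=A\cos\theta+O(1/k)$, uniformly in $\varphi$, with an amplitude and phase that satisfy

$$\sqrt{A'^2+A^2(\theta'-N)^2}\le\frac{\epsilon R}{2}\big[1+O(\ell^{-1/2})\big].\tag{11}$$

To leading order, the amplitude therefore grows by at most $\epsilon R/2$ per radian. An orbit of amplitude $A$ gains or loses at most $\epsilon R/2A$ wiggles per turn.

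The constant $1/2$ cannot be lowered. A beam launched on the circular orbit in the lowest radial state, with its Stokes vector at angle $\vartheta$ to the precession axis, has

$$A=x_0\sin\vartheta\,\frac{g}{\Omega_0}\,|\sin\Omega_0\varphi|+O(1/k)\qquad\text{for }\varphi=O(\ell).\tag{12}$$

At resonance $\Omega_0=g$, and for $\vartheta=\pi/2$ the initial growth rate is $gx_0=\epsilon R/2$. The amplitude reaches $x_0$, as Ref. [7] found for electrons in a wire. This exceeds the planar amplitude by the factor $\sqrt{\ell/2N}$. The wiggle number splits into $N\pm g+O(1/\ell)$, a change of order $\sqrt\epsilon$, compared with order $\epsilon$ off resonance.

*Estimates.* Ref. [4] gives $m=6.14\times10^{-5}m_e$ and $\hbar\Delta=62\ \mu\text{eV}\,\mu\text{m}^2$, so $\epsilon=0.050$. We take a harmonic channel of radius 50 μm with the measured level spacing of 200 μeV.

At $E=1.19$ meV above the channel bottom, $\ell=70$, $N=6.30$ and $M=4.04$. The lowest wiggle number without SOI is 6.7. Equation (6) changes it to 7.1 for $\downarrow$ and 6.4 for $\uparrow$. For a hexagon along a hard wall at 57.5 μm with the same $k$, Eq. (8) gives a similar shift of $\pm0.36$. A shift of about 0.4 can thus turn six full periods into seven. We chose the energy to give a count in this range, so this is a consistency check on Ref. [4] and does not reproduce its simulation.

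The resonance falls at $E\approx2.3$ meV, where $k=1.9\ \mu\text{m}^{-1}$ lies within the aperture used in Ref. [4]. There $g=0.77$. A beam launched with no wiggle and $\vartheta=\pi/2$ reaches $A\approx1.7$ μm after a third of a turn, about three times the planar amplitude.

**Theoretical analysis.** The logarithmic map, long used for scalar bent waveguides [8], also straightens the spinor problem exactly. With $q=-i\partial_u$, a mode of Eq. (1) satisfies

$$\Big\{q^2+(j-\sigma_z)^2+\epsilon\big[(q^2-j^2+1)\sigma_x+2jq\sigma_y\big]-\ell^2w(u)\Big\}F=0.\tag{13}$$

All the spin-dependent terms now have constant coefficients. The curvature appears as the Zeeman-like term $-2j\sigma_z$.

Put $\eta=\ell^{-1/2}$, $u=\eta\xi$ and $p=-i\partial_\xi$. Through first order in $\eta$, $\lambda$ is an eigenvalue of $h_0+\eta h_1$, where

$$h_0=\tfrac12(p^2+N^2\xi^2)+\tfrac12M\tau_z,\qquad h_1=\nu p\sigma_y+c_3\xi^3,\qquad \tau_z=-\frac{\nu\sigma_x+2\sigma_z}{M}.\tag{14}$$

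The angle $\varphi$ plays the role of time. The term $p\sigma_y$ exchanges a spin flip for one radial quantum. Removing the nonresonant terms by a Schrieffer-Wolff transformation [9] leaves a Hamiltonian of Jaynes-Cummings form [10],

$$h_{\rm eff}=\sum_{n,s}\Lambda_{ns}|n,s\rangle\langle n,s|+g\,(a^\dagger\tau_-+a\tau_+).\tag{15}$$

Here $a$ lowers $n$ and $\tau_-=|\!\downarrow\rangle\langle\uparrow\!|=\tau_+^\dagger$. The $2\times2$ blocks of $h_{\rm eff}$ give Eq. (6). We control the errors with approximate eigenfunctions, as has been done for scalar whispering-gallery modes [11].

The Heisenberg equations of $h_0+\eta h_1$ are

$$\langle\xi\rangle'=\langle p\rangle+\eta\nu S_y,\qquad 
\langle p\rangle'=-N^2\langle\xi\rangle-3\eta c_3\langle\xi^2\rangle,\qquad 
S_z'=-\nu S_y+O(\eta).\tag{16}$$

The same quantity $\nu S_y$ moves the beam sideways and changes its circular polarization. Eliminating it gives Eq. (9), which explains why $\Delta$ drops out. Ref. [7] traced the corresponding link for free electrons to conservation of total angular momentum.

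Contact interactions conserve $S_z$ and exert no net force in a straight channel, as in Kohn's theorem [12]. Within the paraxial approximation, Eq. (9) therefore survives the interactions and weak radiative loss of Ref. [4], with one added curvature term (Sec. S4). We have not proved an error bound for this nonlinear extension.

**Conclusions.** The spin-orbit change in the wiggle number, previously seen in individual simulations, follows from Eqs. (6)–(8). Its sign depends on the polarization and, in a smooth channel, reverses across a resonance. Equation (9) separates zitterbewegung from mode beating, and Eq. (11) is the sharp limit on what the coupling can do to an orbit.

The results are asymptotic, and we have not computed the constants in the error terms. We do not treat static birefringence, the selection of modes by the pump, or the loss of contrast at high power. A resonantly injected beam, with controlled energy and polarization, would give the most direct test.

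---

# Supplemental information

Throughout, $c$ and $c'$ denote positive constants independent of $\ell$.

## S1. Straightening the ring

Let $\hat k_\pm=\hat k_x\pm i\hat k_y$. In polar coordinates (see also Ref. [6]),

$$\hat k_\mp\,e^{iL\varphi}F=-ie^{i(L\mp1)\varphi}\,r^{-1}(\partial_u\pm L)F.$$

Apply this twice and use $\partial_ur^{-1}=r^{-1}(\partial_u-1)$. On the component $\Psi_\mp$, which has $L=j\pm1$, the operator $r^2\hat k_\mp^2$ acts as

$$1-(\partial_u\pm j)^2=q^2-j^2+1\mp2ijq.$$

The operator $r^2\hat k^2$ acts as $q^2+(j-\sigma_z)^2$. Multiplying $(H-E)\Psi=0$ by $2mr^2/\hbar^2$ gives Eq. (13).

Now set $j=\ell-\lambda$ and $q=p/\eta$, and divide by $2\ell$. The result is exactly $K(\lambda)F=\lambda F$, with

$$\begin{aligned}
K(\lambda)&=K_0+\tfrac12M\tau_z+P(\lambda),\qquad K_0=\frac{p^2}{2}+\frac{1-w(\eta\xi)}{2\eta^2},\\
P(\lambda)&=\eta\nu p\sigma_y+\eta^2\Big[\tfrac12(\lambda+\sigma_z)^2+\nu\big(\lambda+\tfrac12p^2\big)\sigma_x\Big]-\eta^3\nu\lambda p\sigma_y+\tfrac12\eta^4\nu(1-\lambda^2)\sigma_x .
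\end{aligned}\tag{S1}$$

For real $\lambda$ and $\epsilon<1$, $K(\lambda)$ with Dirichlet conditions is self-adjoint and has discrete spectrum.

## S2. Counting the modes

The assumptions on $w$ give $K_0\ge c(p^2+\xi^2)$. For bounded $\lambda$ and $\lambda'$, Eq. (S1) then gives the form inequalities

$$\pm P(\lambda)\le c'\eta(K_0+1),\qquad \pm[P(\lambda)-P(\lambda')]\le c'\eta^2|\lambda-\lambda'|(K_0+1).\tag{S2}$$

We use the harmonic approximation theorem [13]. Let $f\ge0$ be smooth, polynomially bounded and bounded away from zero at infinity. Suppose that it vanishes only at $u=0$, with $f''(0)=N^2>0$. Then the $n$th eigenvalue of $-\partial_u^2/2\ell+\ell f$ on the line tends to $N\tilde n$.

The same limit holds for $K_0$. Extending $f=(1-w)/2$ to the line gives the lower bound, and cut-off Hermite functions give the upper bound.

Let $\kappa_\mu(\lambda)$ be the ordered eigenvalues of $K(\lambda)$. By Eq. (S2) and the min-max principle, $\kappa_\mu(\lambda)$ tends to the $\mu$th eigenvalue of $h_0$, and

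$$|\kappa_\mu(\lambda)-\kappa_\mu(\lambda')|\le c'\eta^2|\lambda-\lambda'|.\tag{S3}$$

So $\kappa_\mu$ is a contraction on any fixed bounded interval around that limit, and it has exactly one fixed point $\lambda_\mu$ there. These fixed points are all the modes with bounded $\lambda$.

No mode has $\lambda\to-\infty$. Indeed,

$$|q^2-j^2+1-2ijq|^2=[q^2+(j-1)^2][q^2+(j+1)^2],$$

so for $j>0$ the kinetic part of Eq. (13) is at least $(1-\epsilon)(j-1)^2$. Since $w\le1$, it follows that $j\le1+\ell/\sqrt{1-\epsilon}=\ell+O(1)$.

## S3. Spectrum of the ring

On finite combinations of Hermite functions, smoothly cut off near the walls, Taylor's theorem gives $K(\lambda)=h_0+\eta h_1+\eta^2h_2(\lambda)+O(\eta^3)$, where

$$h_2(\lambda)=\tfrac12(\lambda+\sigma_z)^2+\nu\big(\lambda+\tfrac12p^2\big)\sigma_x+c_4\xi^4 .$$

The cutoff causes only exponentially small errors. Let $h_2$, without an argument, act on $|n,s\rangle$ as $h_2(N\tilde n+sM/2)$.

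Write $\xi=(a+a^\dagger)/\sqrt{2N}$ and $p=i\sqrt{N/2}\,(a^\dagger-a)$. Since $\sigma_y$ anticommutes with $\tau_z$, we can choose phases so that $\sigma_y=i(\tau_+-\tau_-)$. Then $h_1=h_{\rm r}+h_{\rm nr}$, with

$$h_{\rm r}=\nu\sqrt{N/2}\,(a^\dagger\tau_-+a\tau_+),\qquad h_{\rm nr}=-\nu\sqrt{N/2}\,(a^\dagger\tau_++a\tau_-)+c_3\xi^3 .$$

The terms of $h_{\rm nr}$ change $h_0$ by $\pm(N+M)$, $\pm N$ or $\pm3N$. Dividing each by this nonzero change gives an anti-Hermitian $X$ with $[h_0,X]=-h_{\rm nr}$. Put

$$Z=h_2+[h_{\rm r},X]+\tfrac12[h_{\rm nr},X],$$

and let $Z_{\rm d}$ be its diagonal part. The operator $Z$ changes $n$ by $0$, $\pm2$ or $\pm4$. Because $M\ne2N,4N$, none of its off-diagonal elements joins degenerate states of $h_0$. Hence $[h_0,Y]=Z_{\rm d}-Z$ has a solution $Y$ whose elements stay bounded through $M=N$.

With $T=1+\eta X+\eta^2(X^2/2+Y)$, comparing powers of $\eta$ gives

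$$(h_0+\eta h_1+\eta^2h_2)\,T=T\,(h_0+\eta h_{\rm r}+\eta^2Z_{\rm d})+O(\eta^3)\tag{S4}$$

on each basis state.

We now compute $Z_{\rm d}$. The commutator $[h_{\rm r},X]$ has no diagonal part, because $h_{\rm r}$ conserves $n+s/2$ and every term of $X$ changes it. In the state $|n,s\rangle$ we have $\langle\sigma_z\rangle=-2s/M$, $\langle\sigma_x\rangle=-\nu s/M$ and $\langle p^2\rangle=N\tilde n$. Therefore

$$\langle h_2\rangle=\frac{N^2\tilde n^2}{2}-\frac{s\tilde n\nu^2N}{M}-\frac{3\nu^2}{8}+\frac{3c_4}{2N^2}\Big(\tilde n^2+\frac14\Big).$$

The diagonal of $\frac12[h_{\rm nr},X]$ is the ordinary second-order shift due to $h_{\rm nr}$,

$$\frac{\nu^2N}{2}\,\frac{s\tilde n-\frac12}{N+M}-\frac{c_3^2}{N^4}\Big(\frac{15}{4}\tilde n^2+\frac7{16}\Big),$$

where the cubic part is the standard result [14]. These two expressions sum to $B\tilde n^2-sD\tilde n+C$. The operator in parentheses on the right of Eq. (S4) is thus $h_{\rm eff}$.

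*Eigenvalues.* Let $v$ be a unit eigenvector of $h_{\rm eff}$ with eigenvalue $\Lambda$. Since $(h_0-\Lambda)v=O(\eta)$, we have $h_2(\Lambda)v=h_2v+O(\eta)$. Equation (S4) then gives

$$[K(\Lambda)-\Lambda]\,Tv=O(\eta^3).$$

By the spectral theorem, some $\kappa_\mu(\Lambda)$ lies within $O(\eta^3)$ of $\Lambda$. By Eq. (S3), so does $\lambda_\mu$.

The two eigenvalues of a doublet differ by at least $2g\ge c\eta$. Eigenvalues from different blocks differ by at least $c$, since $M\ne2N,3N,\dots$ Distinct values of $\Lambda$ therefore give distinct modes, and the count in Sec. S2 shows that all the low modes are obtained. This proves Eq. (6).

Off resonance, expanding the square root gives

$$\lambda_{ns}=\Lambda_{ns}-g^2\,\frac{s\tilde n+\frac12}{N-M}+O(\eta^3).$$

The total coefficient of $-s\tilde n$ is

$$\frac{D}{\ell}+\frac{g^2}{N-M}=\frac{\nu^2N}{\ell}\Big[\frac1M+\frac{M}{N^2-M^2}\Big]=\delta ,$$

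which proves Eq. (7). At $\nu=0$ the circular components decouple, and the same argument applied to each gives the result without SOI.

*Eigenfunctions.* By Eq. (S3), the other eigenvalues of $K(\lambda_\mu)$ lie at least $c\eta$ from $\lambda_\mu$. Projecting $Tv_\mu$ onto the eigenspace therefore gives a mode

$$F_\mu=Tv_\mu+e_\mu,\qquad \|e_\mu\|=O(\eta^2),\qquad [K(\lambda_\mu)-\lambda_\mu]e_\mu=O(\eta^3).$$

Hence $\langle e_\mu|K(\lambda_\mu)|e_\mu\rangle=O(\eta^4)$. Equation (S2) and $K_0\ge c(p^2+\xi^2)$ then give

$$\|e_\mu\|+\|\xi e_\mu\|+\|pe_\mu\|=O(\eta^2).\tag{S5}$$

## S4. Trajectory and polarization

By Eq. (S5), matrix elements of $1$, $\sigma_i$, $\xi$, $p$ and $\xi^2$ between exact modes equal those between the vectors $Tv_\mu$, up to $O(\eta^2)$. Because $X$ is anti-Hermitian, the modes are orthonormal to the same accuracy. We normalize $\sum|b_\mu|^2=1$.

*Separation law.* We have $(h_0+\eta h_1-\lambda_\mu)Tv_\mu=O(\eta^2)$. For a pair of modes with $\Omega=\lambda_\mu-\lambda_{\mu'}$, taking commutators with $\xi$, $p$ and $\sigma_z$ gives

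$$\begin{aligned}
i\Omega\,\xi_{\mu\mu'}&=(p+\eta\nu\sigma_y)_{\mu\mu'}+O(\eta^2),\\
i\Omega\,p_{\mu\mu'}&=-(N^2\xi+3\eta c_3\xi^2)_{\mu\mu'}+O(\eta^2),\\
i\Omega\,(\sigma_z)_{\mu\mu'}&=-\nu(\sigma_y)_{\mu\mu'}+O(\eta).
\end{aligned}$$

Eliminating $p$ and $\sigma_y$,

$$(N^2-\Omega^2)\,\xi_{\mu\mu'}+3\eta c_3(\xi^2)_{\mu\mu'}=\eta\,\Omega^2(\sigma_z)_{\mu\mu'}+O(\eta^2).\tag{S6}$$

Multiply by $R\eta\,b_\mu^*b_{\mu'}e^{i\Omega\varphi}$, sum over pairs, and use $R\eta^2=1/k$. This proves Eq. (9), uniformly in $\varphi$.

Off resonance, the pair $(n,\uparrow),(n,\downarrow)$ has $\Omega=M+O(\eta^2)$. Its spin states are orthogonal at zeroth order, so $(\xi^2)_{\mu\mu'}=O(\eta)$. Equation (S6) then gives Eq. (10).

*The bound.* Put $v(\varphi)=\sum_\mu b_\mu e^{-i\lambda_\mu\varphi}v_\mu$ and define $Ae^{-i\theta}=2x_0\langle v|a|v\rangle$. Since $T=1+O(\eta)$, we have $\bar x=A\cos\theta+O(1/k)$. Also $iv'=h_{\rm eff}v+O(\eta^3)$ and $[a,h_{\rm eff}]=Na+g\tau_-+O(\eta^2)$. Wherever $A\ne0$, it follows that

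$$\big[iA'+(\theta'-N)A\big]e^{-i\theta}=2gx_0\langle v|\tau_-|v\rangle+O(R\eta^3).$$

Now $|\langle v|\tau_-|v\rangle|\le\frac12$ and $2gx_0=\epsilon R$, which proves Eq. (11).

For Eq. (12), start from

$$v(0)=\cos(\vartheta/2)\,|0,\downarrow\rangle+e^{i\psi}\sin(\vartheta/2)\,|0,\uparrow\rangle .$$

Under $h_{\rm eff}$ the first component changes only in phase. The second feeds $|1,\downarrow\rangle$ with an amplitude of modulus $\sin(\vartheta/2)(g/\Omega_0)|\sin\Omega_0\varphi|$. Only the pair $|0,\downarrow\rangle,|1,\downarrow\rangle$ contributes to $\langle v|a|v\rangle$, which gives Eq. (12). The accumulated phase error is $O(\eta^3\varphi)$, and this changes $A$ by $O(1/k)$ for $\varphi=O(\ell)$.

*Interactions and loss.* This paragraph assumes the paraxial approximation. Add $\alpha|\Psi_\pm|^2-i\hbar\gamma/2$ to $H$, as in Ref. [4], and let $G=\alpha mR/\hbar^2k$ and $\Gamma=\gamma mR/\hbar k$. For that sample $\Gamma\approx0.13$ and $\eta\approx0.12$, so we count $\Gamma$ as $O(\eta)$. Replacing $\lambda$ by $i\partial_\varphi$ and dropping terms of order $\eta^2$,

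$$iF'=\Big[h_0+\eta h_1-\tfrac i2\Gamma+G(1+2\eta\xi)\,\mathrm{diag}\big(|F_+|^2,|F_-|^2\big)\Big]F.$$

The loss cancels from normalized averages. The nonlinear term commutes with $\xi$ and $\sigma_z$, so it changes only the second of Eqs. (16). Integration by parts shows that it adds $-\eta U$ there, where

$$U=G\,\frac{\int(|F_+|^4+|F_-|^4)\,d\xi}{\int|F|^2\,d\xi}.$$

The only change to Eq. (9) is therefore a term $+U/k$ on the left.

## S5. Polygonal orbits

Take $V=0$ inside a hard wall at $r=R$. The energy levels of this disk were computed in Ref. [6]. The regular solutions at fixed $j$ are $\big(J_{j-1}(z_\pm r/R),\,\mp J_{j+1}(z_\pm r/R)\big)$, with

$$z_\pm=\ell/\sqrt{1\pm\epsilon}=\ell\mp\nu/2+O(1/\ell).$$

A combination of them vanishes at the wall when

$$J_{j-1}(z_+)J_{j+1}(z_-)+J_{j+1}(z_+)J_{j-1}(z_-)=0.\tag{S7}$$

For $L=z\cos\beta$ with $\beta$ in a compact subset of $(0,\pi/2)$, Debye's expansion [15] reads

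$$J_L(z)=\sqrt{\frac{2}{\pi z\sin\beta}}\Big[\cos\Phi+\frac{d(\beta)}{z}\sin\Phi+O(z^{-2})\Big],\qquad \Phi=z(\sin\beta-\beta\cos\beta)-\frac\pi4,$$

with $d$ smooth. The phase satisfies $\partial\Phi/\partial L=-\beta$ and $\partial\Phi/\partial z=\sin\beta$.

Define $\beta_n$ by $\ell(\sin\beta_n-\beta_n\cos\beta_n)=\pi(n+\frac34)$, and put $j=\ell\cos\beta_n+t$ with $t$ bounded. To leading order, $J_{j+\sigma}(z_\pm)$ with $\sigma=\pm1$ is a common factor times

$$\sin\big[\beta_n(t+\sigma)\pm\tfrac12\nu\sin\beta_n\big].$$

Converting the products in Eq. (S7) to sums gives

$$\cos(2\beta_nt)=\cos2\beta_n\cos(\nu\sin\beta_n)+\ell^{-1}f_1(t,\beta_n)+O(\ell^{-2}),$$

with $f_1$ smooth. The leading roots are simple because $|\cos2\beta_n|<1$. The pair nearest $t=0$ is therefore

$$t=\pm\tfrac12M(\beta_n)+\ell^{-1}t_\pm(\beta_n)+O(\ell^{-2}),$$

with $t_\pm$ smooth. This has the form of Keppeler's quantization rule, in which a spin rotation angle corrects the action [16].

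Finally, $\beta_{n+1}-\beta_n=\pi/(\ell\beta_n\sin\beta_n)+O(\ell^{-2})$. In the wiggle number $j_n-j_{n+1}$, the terms $t_\pm$ thus contribute only $O(\ell^{-2})$. At $\nu=0$ the function $M(\beta)$ equals 2 identically. Subtracting that case proves Eq. (8).

## S6. Parameters and an independent check

For $V=\frac12m\omega^2(r-R_0)^2$, put $y=N^2-3$. Then

$$R=\frac{R_0y}{y-1},\qquad k=\frac{m\omega R}{\hbar\sqrt y},\qquad E=\frac{\hbar^2k^2}{2m}\Big(1+\frac1y\Big),\qquad c_3=\frac{3N^2}{2}-2,\qquad c_4=\frac{55N^2}{24}-\frac92.$$

The estimates in the main text use $\hbar^2/2m=0.6205\ \text{meV}\,\mu\text{m}^2$ and the following values.

| $E$ (meV) | $N$ | $R$ (μm) | $k$ (μm⁻¹) | $\ell$ | $\nu$ | $M$ | $B$ | $D$ | $g$ |
|---|---|---|---|---|---|---|---|---|---|
| 1.19 | 6.30 | 51.4 | 1.37 | 70.3 | 3.51 | 4.04 | 15.2 | 15.5 | 0.74 |
| 2.29 | 4.84 | 52.6 | 1.87 | 98.6 | 4.92 | 5.31 | 7.4 | 16.3 | 0.77 |

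The second row satisfies the resonance condition $\Lambda_{1\downarrow}-\Lambda_{0\uparrow}=N-M+2(B+D)/\ell\approx0$. In the first row, Eq. (6) gives shifts of $+0.39$ and $-0.31$, while its expansion (7) gives $\pm0.46$. The difference indicates the size of higher-order terms for this sample.

The case $R_0=0$ provides a check. Exchanging position and momentum turns Eq. (1) into the Renner-Teller Hamiltonian of a linear molecule. For $j>0$, its levels to second order in $\epsilon$ are [17]

$$\frac{E}{\hbar\omega}=j-\frac{\epsilon^2}{8}j(j+1)\qquad\text{and}\qquad \frac{E}{\hbar\omega}=\Big(1-\frac{\epsilon^2}{8}\Big)I\pm\frac\epsilon2\sqrt{I^2-j^2},$$

where $I=j+2(n+1)$. Here $\ell=E/\hbar\omega$. Solving for $\lambda=\ell-j$ through orders $\nu^2$ and $1/\ell$ gives

$$\lambda=-\frac{\nu^2}{8}-\frac{\nu^2}{8\ell}\qquad\text{and}\qquad\lambda=2(n+1)-\frac{\nu^2}{8\ell}\pm\nu\sqrt{\frac{n+1}{\ell}}.$$

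In Eq. (5) this trap has $N=2$ and $B=0$. To order $\nu^2$ it also has $M=2+\nu^2/4$, $D=3\nu^2/4$ and $C=-\nu^2/2$. The singlet $\Lambda_{0\downarrow}$ and the doublets (6) then reproduce both expressions term by term.
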